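\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Nonvanishing of Dirichlet $L$-functions in thin Galois orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a large power of a fixed odd prime. We show that $L(\frac12,\chi)\neq0$ for a positive proportion of the characters in every thin Galois orbit of conductor $q$ and size at least $q^{29/89+\epsilon}$. This was previously known for orbits of size $q^{1/2+\epsilon}$, and the new exponent is below the value $\frac13$ that corresponds to Weyl's bound. We also show that every thin orbit of size at least $q^{1/6+\epsilon}$ contains a character whose central value is nonzero.
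\end{abstract}

\maketitle

\section{Introduction}

The central value $L(\frac12,\chi)$ is expected to be nonzero for every Dirichlet character $\chi$. Khan, Mili\'cevi\'c and Ngo \cite{kmn2} proved that this is so for at least $\frac5{13}-\epsilon$ of the characters to a large prime modulus. One can move towards the conjecture either by raising this proportion or by shrinking the family in which nonzero values are guaranteed. This paper takes the second route.

Fix an odd prime $p$, let $q=p^k$, and let $d=p^j$ with $1\le j<k$. For a primitive character $\chi$ modulo $q$, put
\[
\cO(\chi,d)=\{\chi\psi:\ \psi \text{ is a character modulo $d$ of $p$-power order}\}.
\]
This set consists of $d/p$ primitive characters of the same parity. It is the orbit of $\chi$ under the automorphisms $\zeta\mapsto\zeta^a$ of $\Q(\zeta_{\varphi(q)})$ with $a\equiv1 \bmod (p-1)q/d$, and we call it a \emph{thin Galois orbit}.

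\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is a constant $c(\epsilon)>0$ with the following property. Let $k$ be large enough in terms of $p$ and $\epsilon$, and let $d\ge q^{29/89+\epsilon}$. Then in every orbit $\cO(\chi,d)$, the proportion of characters $\chi'$ with $L(\frac12,\chi')\neq0$ is at least $c(\epsilon)/p$.
\end{theorem}

\begin{theorem}\label{thm:exist}
Let $\epsilon>0$, let $k$ be large enough in terms of $p$ and $\epsilon$, and let $d\ge q^{1/6+\epsilon}$. Then every orbit $\cO(\chi,d)$ contains a character $\chi'$ with $|L(\frac12,\chi')|\ge\frac14$.
\end{theorem}

For the family of all primitive characters to a given modulus, a positive proportion of nonvanishing was first obtained by Balasubramanian and Murty \cite{bm}. Iwaniec and Sarnak \cite{is} reached $\frac13$, and subsequent work includes \cite{mv,bui,kn,kmn2} and the recent proportion $\frac38$ of Durkan and Pearce-Crump \cite{dp} for all moduli. Galois orbits were studied by Khan, Mili\'cevi\'c and Ngo \cite{kmn1}. Using the $p$-adic form of Roth's theorem, they obtained a positive proportion in full orbits, and in thin orbits of size at least $q^{1/2+\epsilon}$. Theirs is the closest earlier result, and the best exponent known to us in the literature. Bui, Florea and Ngo \cite{bfn} have since treated simultaneous nonvanishing in Galois orbits under the Generalized Riemann Hypothesis.

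The second moment without a mollifier has been studied in smaller families. Garcia and Young \cite{gy} evaluated it along cosets of size $q^{2/5+\epsilon}$. Upper bounds of Lindel\"of strength along cosets of size $q^{1/3}$ go back to Heath-Brown \cite{hb1}; see also \cite{mw}. Such a bound in a smaller family implies a sub-Weyl estimate for each individual central value, of the kind first proved by Mili\'cevi\'c \cite{mil}. Since $\frac{29}{89}=0.3258\ldots$, Theorem \ref{thm:main} lies beyond this threshold. In this respect it resembles Karatsuba's theorem \cite{kar} on the zeros of $\zeta(s)$ in intervals of length $T^{27/82+\epsilon}$.

We state the limits of these results plainly. They concern high powers of a fixed prime, and the constant $c(\epsilon)/p$ is small. They do not improve the proportion $\frac5{13}$ for prime moduli, and they remain far from nonvanishing for every character, or for almost every one.

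{\bf Convention.} Implied constants may depend on $p$ and on the fixed parameters $\epsilon$ and $\eta$, but never on $k$, $d$ or $\chi$. The symbol $o(1)$ refers to $k\to\infty$. We write $e(x)=e^{2\pi ix}$, and $\theta$ is the character of $\Q_p$ that is trivial on $\Z_p$ and agrees with $e$ on $\Z[1/p]$.

\section{New ideas and a sketch of the proof}\label{sect:sketch}

We use a mollifier $\cM$ of length $Z=q^\eta$, with $\eta$ small, and consider the moments
\begin{equation}\label{moments}
\cS_1=\frac1{|\cO|}\sum_{\chi'\in\cO}L(\thalf,\chi')\cM(\chi'),\qquad
\cS_2=\frac1{|\cO|}\sum_{\chi'\in\cO}|L(\thalf,\chi')\cM(\chi')|^2,
\end{equation}
where $\cO=\cO(\chi,d)$. The proportion of nonzero central values is at least $|\cS_1|^2/\cS_2$.

An asymptotic formula for $\cS_2$ would require cancellation in sums of $\chi(m)\overline\chi(n)$ over $m\equiv\xi n \bmod d$, where $\xi$ is any $(p-1)$-th root of unity in $\Z_p$. When $d<q^{1/3}$, we do not know how to get enough of it if $\xi\ne\pm1$, or if $m$ and $n$ have very different sizes. The first idea is that both cases can be avoided at the cost of a constant factor. By positivity we enlarge the orbit to all twists modulo $d$, which leaves only $\xi=1$. We then cut the approximate functional equation into $O(1/\eta)$ blocks and use Minkowski's inequality. Within a block, $m/n$ lies between $Z^{-2}$ and $Z^2$. The cutoffs are smooth on the scale $\log Z$, so the mollifier still acts on each block, and no logarithm is lost.

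Put $Q=q/d$. Poisson summation turns the off-diagonal terms of a block into, roughly,
\begin{equation}\label{rough}
\frac1{Q^{1/2}}\sum_{m\le M}\sum_{n\le N}\theta\Big(\frac{2\sqrt{bmn}}{Q}\Big),\qquad MN=\frac Qd,
\end{equation}
where $b$ is a unit and the square root is $p$-adic. The trivial bound is enough exactly when $d>q^{1/3}$.

The second idea concerns \eqref{rough}. Shifting $n$ by multiples of $D\asymp Q^{1/6}$ makes the phase a polynomial of degree five in the shift. Following Heath-Brown \cite{hb2}, we bound these polynomial sums on average by Vinogradov's mean value theorem. This reduces the problem to counting the pairs of polynomials whose coefficients are close to each other. In the $p$-adic setting the top two coefficients have such small denominators that closeness forces equality. The resulting two congruences separate the points $(m,n)$ in both variables, and we save $Q^{1/60}$. The condition $MNQ^{-1/60}<Q^{1/2}$ is then $d>q^{29/89}$. Estimates of Vinogradov type were applied earlier to sums like \eqref{rough} by Liu, Shparlinski and Zhang \cite{lsz}.

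The first moment only involves sums of $\chi$ over single progressions modulo $d$. These can be handled down to $d=q^{1/6+\epsilon}$, which gives Theorem \ref{thm:exist}.

\section{Mollified moments}\label{sect:moments}

In this section and the next, $\chi$ is primitive modulo $q$, and
\begin{equation}\label{standing}
q^{1/6}\le d\le q^{0.332},\qquad Z=q^\eta,\qquad 0<\eta\le10^{-3}.
\end{equation}
Write $\lambda(x)=\log x/\log Z$. Fix a smooth even function $U\ge0$, supported in $[-1,1]$, such that $\sum_{i\in\Z}U(v-i)=1$ for all $v$. Then $U(0)=1$ and $\int U=1$. Our mollifier is
\[
\cM(\chi')=\sum_{a\ge1}\frac{\mu(a)\chi'(a)}{a^{1/2}}\,U(\lambda(a)).
\]

The $p$-adic logarithm maps $1+p^r\Z_p$ isomorphically onto $p^r\Z_p$ for each $r\ge1$. Hence, as Postnikov observed, there is a $b\in\Z_p^\times$ such that
\begin{equation}\label{postnikov}
\chi(y)=\theta\Big(\frac{b\log y}{q}\Big)\qquad(y\in1+p\Z_p).
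\end{equation}

\subsection{Mollified first moment}

Let $\chi(-1)=(-1)^{\mathfrak a}$ with $\mathfrak a\in\{0,1\}$. For $\chi'\in\cO$, let $\varepsilon(\chi')=i^{-\mathfrak a}\tau(\chi')q^{-1/2}$ be the root number. For any $Y>0$, the approximate functional equation \cite[Theorem 5.3]{ik} reads
\[
L(\thalf,\chi')=\sum_{n\ge1}\frac{\chi'(n)}{n^{1/2}}W\Big(\frac{n}{Yq^{1/2}}\Big)+\varepsilon(\chi')\sum_{n\ge1}\frac{\overline{\chi'}(n)}{n^{1/2}}W\Big(\frac{nY}{q^{1/2}}\Big),
\]
where $W(x)=\Gamma(\frac14+\frac{\mathfrak a}2,\pi x^2)/\Gamma(\frac14+\frac{\mathfrak a}2)$. The function $W$ decreases from $1$ to $0$, with $W(x)=1+O(x^{1/2})$ and $W(x)\ll e^{-x}$. Take $Y=Z^y$ and integrate against $U(y)\,dy$. Since $U$ is even, we obtain
\begin{equation}\label{afe}
L(\thalf,\chi')=A(\chi')+\varepsilon(\chi')\overline{A(\chi')},\qquad A(\chi')=\sum_{n\ge1}\frac{\chi'(n)}{n^{1/2}}V(n),
\end{equation}
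where $V(x)=\int U(y)W(xZ^{-y}q^{-1/2})\,dy$. The function $V$ is decreasing, and
\[
V(x)=1+O\big((xZq^{-1/2})^{1/2}\big),\qquad V(x)\ll\exp\big(-x/(Zq^{1/2})\big).
\]
So the terms with $n>Z^2q^{1/2}$ are negligible throughout. Moreover, $v\mapsto V(Z^v)$ is the convolution of $U$ with a function bounded by $1$. Each of its derivatives is therefore bounded independently of $q$.

Next we compare the root numbers in $\cO$. Let $\psi$ be a character modulo $d$. In the Gauss sum $\tau(\chi\psi)=\sum_x\chi\psi(x)e(x/q)$, replace $x$ by $x(1+p^{\lceil k/2\rceil}z)$. By \eqref{postnikov}, this multiplies the summand by $\theta((b+x)z/p^{\lfloor k/2\rfloor})$. Averaging over $z$ shows that only the terms with $x\equiv-b \bmod p^{\lfloor k/2\rfloor}$ contribute. As $d$ divides $p^{\lfloor k/2\rfloor}$, we get $\varepsilon(\chi\psi)=\psi(-b)\varepsilon(\chi)$.

The average of $\psi(n)$ over the characters modulo $d$ of $p$-power order is $1$ if $n^{p-1}\equiv1 \bmod d$, and is $0$ otherwise. So for $p\nmid a$, the twisted moment $T(a)=|\cO|^{-1}\sum_{\chi'\in\cO}L(\frac12,\chi')\chi'(a)$ is given by
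\begin{equation}\label{twisted}
T(a)=\sum_{(an)^{p-1}\equiv1\,(d)}\frac{\chi(an)V(n)}{n^{1/2}}+\varepsilon(\chi)\sum_{n^{p-1}\equiv(ab)^{p-1}\,(d)}\frac{\chi(a)\overline\chi(n)V(n)}{n^{1/2}}.
\end{equation}
Each of these sums runs over $p-1$ residue classes modulo $d$.

\begin{lemma}\label{lem:first}
If $d\ge q^{0.3}$, then $\cS_1=1+o(1)$.
\end{lemma}

\begin{proof}
We have $\cS_1=\sum_{p\nmid a}\mu(a)U(\lambda(a))a^{-1/2}T(a)$. The terms of \eqref{twisted} with $n>Z^2$ are trivially $O(Z^{-1}+Zq^{1/4}/d)$ in total. Summing over $a\le Z$ costs a factor $Z^{1/2}$, so they contribute $o(1)$. In the remaining terms $V(n)=1+O(q^{-1/5})$, and we may replace $V(n)$ by $1$.

In the first sum of \eqref{twisted} we now have $an\le Z^3<d$, so the product $an$ takes at most $p-1$ values. The value $1$ contributes $1$. Any other value exceeds $d^{1/(p-1)}$, and contributes $o(1)$ by the divisor bound.

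In the second sum, fix $\xi\in\Z_p$ with $\xi^{p-1}=1$, and consider the pairs with $n\equiv\xi ab \bmod d$. Any two of them satisfy $na'\equiv n'a \bmod d$, and hence $na'=n'a$. If there are any such pairs, they are therefore the pairs $(a_0t,n_0t)$ with $p\nmid t$, for some coprime $a_0$ and $n_0$. Their contribution has absolute value
\[
\frac1{(a_0n_0)^{1/2}}\Bigg|\sum_{\substack{t\le Z^2/n_0\\ p\nmid t}}\frac{\mu(a_0t)U(\lambda(a_0t))}{t}\Bigg|.
\]
If $a_0n_0>(\log q)^4$, this is trivially $o(1)$. Otherwise the condition $t\le Z^2/n_0$ is implied by the support of $U$. Write
\begin{equation}\label{fourier}
U(v)=\int_\R\widetilde U(y)e^{-(1+iy)v}\,dy,
\end{equation}
where $\widetilde U$ decays rapidly. With $s=(1+iy)/\log Z$, the sum over $t$ equals
\[
\mu(a_0)\int_\R\frac{\widetilde U(y)\,a_0^{-s}}{\zeta(1+s)}\prod_{\ell\mid pa_0}\big(1-\ell^{-1-s}\big)^{-1}dy,
\]
the product being over primes. We have $1/\zeta(1+s)\ll|s|$ for $|s|\le1$, and $1/\zeta(1+s)\ll\log Z$ for all $y$. So the integral is $O(a_0^{1/2}/\log Z)$, and the contribution is again $o(1)$.
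\end{proof}

\subsection{Mollified second moment}

For a function $F$ on the characters $\chi\psi$, put
\[
\|F\|^2=\frac1{\varphi(d)}\sum_{\psi \bmod d}|F(\chi\psi)|^2.
\]
We define $A(\chi\psi)$ for all $\psi$ by the series in \eqref{afe}, always with the same $V$. Since $\varphi(d)=(p-1)|\cO|$, positivity and \eqref{afe} give $\cS_2\le4(p-1)\|A\cM\|^2$.

For $0\le i\le I:=\lfloor1/(2\eta)\rfloor+3$, define
\[
u_i(x)=V(x)U(\lambda(x)-i),\qquad A_i(\chi')=\sum_{n\ge1}\frac{\chi'(n)}{n^{1/2}}u_i(n).
\]
Then $A=\sum_iA_i+O(q^{-10})$, and Minkowski's inequality gives
\begin{equation}\label{minkowski}
\cS_2\le4(p-1)\Big(\sum_{i=0}^I\|A_i\cM\|+o(1)\Big)^2.
\end{equation}
On expanding $\|A_i\cM\|^2$, orthogonality leaves the terms with $a_1n_1-a_2n_2=hd$ for some integer $h$. We write the result as
\begin{equation}\label{expand}
\|A_i\cM\|^2=\mathcal D_i+2\operatorname{Re}\sum_{p\nmid a_1a_2}\mu(a_1)\mu(a_2)U(\lambda(a_1))U(\lambda(a_2))\,\cB_i(a_1,a_2).
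\end{equation}
Here $\mathcal D_i$ is the contribution of $h=0$, and
\begin{equation}\label{bdef}
\begin{aligned}
\cB_i(a_1,a_2)&=\sum_{h\ge1}\ \sum_{\substack{x\ge1\\ a_1\mid x+hd,\ a_2\mid x}}\chi(x+hd)\overline\chi(x)\,G_h(x),\\
G_h(x)&=\frac{u_i((x+hd)/a_1)\,u_i(x/a_2)}{(x(x+hd))^{1/2}}.
\end{aligned}
\end{equation}

The diagonal is handled by the Fourier method used for smooth sieve weights, as in \cite[Appendix D]{gt}.

\begin{lemma}\label{lem:diag}
We have $\mathcal D_i\le C(\eta)$, where $C(\eta)$ depends only on $\eta$.
\end{lemma}

\begin{proof}
By definition,
\[
\mathcal D_i=\sum_{p\nmid m}\frac1m\Big(\sum_{an=m}\mu(a)U(\lambda(a))u_i(n)\Big)^2.
\]
The function $v\mapsto u_i(Z^v)$ is supported in $[-1,I+1]$ and has bounded derivatives. It therefore has a representation like \eqref{fourier}, with bounds depending only on $\eta$. Inserting these representations expresses $\mathcal D_i$ as an integral over $y_1,\dots,y_4$, against a rapidly decaying weight, of
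\[
\prod_{\ell\ne p}\Big(1+\frac{(\ell^{-s_1}-\ell^{-s_2})(\ell^{-s_3}-\ell^{-s_4})}{\ell\,(1-\ell^{-1-s_1-s_3})}\Big).
\]
Here $\ell$ runs over primes, and $s_r$ has real part $1/\log Z$ and imaginary part $y_r/\log Z$. Put $B=2+\max|y_r|$. Each difference in the numerator is at most $2\ell^{-1/\log Z}\min(1,B\lambda(\ell))$ in absolute value. By Mertens' estimates the product is $O(B^4)$, with an absolute constant, and the lemma follows.
\end{proof}

In Corollary \ref{cor:off} we shall prove that, for $d\ge q^{0.3}$,
\begin{equation}\label{bbound}
\cB_i(a_1,a_2)\ll Z^{14}\big(q^{29/60}d^{-89/60}+q^{-1/150}\big).
\end{equation}
There are at most $Z^2$ pairs $(a_1,a_2)$. So the second term of \eqref{expand} is $o(1)$ provided that
\begin{equation}\label{constraint}
d\ge q^{0.3},\qquad Z^{16}\big(q^{29/60}d^{-89/60}+q^{-1/150}\big)=o(1).
\end{equation}

\subsection{Nonvanishing proportion}

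\begin{lemma}\label{lem:prop}
Assume \eqref{standing} and \eqref{constraint}. For large $k$, the proportion of $\chi'\in\cO$ with $L(\frac12,\chi')\ne0$ is at least $c_0(\eta)/p$, where $c_0(\eta)>0$ depends only on $\eta$.
\end{lemma}

\begin{proof}
By \eqref{minkowski}, \eqref{expand}, \eqref{bbound} and Lemma \ref{lem:diag}, we have
\[
\cS_2\le4(p-1)(I+1)^2C(\eta)+o(1).
\]
By the Cauchy--Schwarz inequality, the proportion is at least $|\cS_1|^2/\cS_2$. Now apply Lemma \ref{lem:first}.
\end{proof}

\section{Error terms}\label{sect:error}

Our main task here is to prove \eqref{bbound}. We begin with the complete sum produced by Poisson summation. Let $\delta\ge p$ and $Q\ge p^2$ be powers of $p$. For $y\in\Z_p^\times$ and $x\in\Z_p$, put
\begin{equation}\label{kdef}
\phi(y)=\frac b\delta\log\Big(1+\frac\delta y\Big),\qquad
K(x)=\frac1{Q^{1/2}}\sum_{\substack{y \bmod Q\\ p\nmid y}}\theta\Big(\frac{\phi(y)+xy}{Q}\Big).
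\end{equation}

\begin{lemma}\label{lem:stat}
We have $K(x)=0$ unless $bx$ is a nonzero square modulo $p$. On each residue class modulo $p$ on which it is one, $K(x)$ is a sum of two terms $\gamma\,\theta(f(x)/Q)$, where $\gamma$ is a constant of modulus $1$. Each function $f$ has an expansion
\[
f(x+z)=\sum_{r\ge0}f_r(x)z^r\qquad(z\in p\Z_p),
\]
with $f_r(x)\in\Z_p$ and
\begin{equation}\label{taylor}
f_r(x)\equiv\binom{1/2}{r}\sigma(x)\,x^{-r}\pmod\delta,\qquad\text{where }\sigma(x)^2=4bx.
\end{equation}
\end{lemma}

\begin{proof}
We have $\phi(y)=b/y+\delta b\sum_{r\ge2}(-1)^{r-1}\delta^{r-2}y^{-r}/r$, and $\delta^{r-2}/r\in\Z_p$ because $p$ is odd. So at every unit, the Taylor coefficients of $\phi$ lie in $\Z_p$ and are congruent modulo $\delta$ to those of $b/y$. In particular, $\phi''(y)$ is a unit and $\phi'(y)+x\equiv x-b/y^2 \bmod p$. This has no zero modulo $p$ unless $bx$ is a nonzero square. In that case Hensel's lemma gives two zeros $y_\pm(x)\in\Z_p^\times$.

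Let $Q=p^s$. Shifting $y$ by multiples of $p^{\lceil s/2\rceil}$ shows that only those $y$ with $\phi'(y)+x\equiv0 \bmod p^{\lfloor s/2\rfloor}$ contribute to $K(x)$. These are $y=y_\pm+p^{\lfloor s/2\rfloor}t$, and for them
\[
\phi(y)+xy\equiv\phi(y_\pm)+xy_\pm+\thalf\phi''(y_\pm)p^{2\lfloor s/2\rfloor}t^2\pmod Q.
\]
Summing over $t$ gives the stated formula, with $f(x)=\phi(y_\pm(x))+xy_\pm(x)$. The factor $\gamma$ is $1$ if $s$ is even. If $s$ is odd, it is a normalized quadratic Gauss sum that depends only on $y_\pm$ modulo $p$.

Finally, $y_\pm(x+z)$ is obtained by inverting a power series over $\Z_p$ whose linear coefficient is a unit. It is therefore a power series in $z$ over $\Z_p$, and so is $f(x+z)$. Inversion and composition commute with reduction modulo $\delta$. For the function $b/y$ in place of $\phi$, they give $f(x+z)=\pm2\sqrt{b(x+z)}$. This proves \eqref{taylor}.
\end{proof}

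The next lemma is the form in which Heath-Brown \cite{hb2} uses Vinogradov's mean value theorem. For integers $r\ge3$ and $H\ge1$, put
\[
s=\frac{r(r+1)}2,\qquad S(\alpha)=\sum_{t=1}^He(\alpha_1t+\dots+\alpha_rt^r)\qquad\big(\alpha\in(\R/\Z)^r\big).
\]
The mean value theorem, due to Wooley \cite{woo} for $r=3$ and to Bourgain, Demeter and Guth \cite{bdg} for $r\ge4$, states that
\begin{equation}\label{vmvt}
\int_{(\R/\Z)^r}|S(\alpha)|^{2s}\,d\alpha\ll_{r,\kappa}H^{s+\kappa}\qquad\text{for every }\kappa>0.
\end{equation}
Partition $(\R/\Z)^r$ into boxes whose $l$-th side has length $1/(2H^l)$, for $1\le l\le r$.

\begin{lemma}\label{lem:boxes}
Consider a list of at most $P$ points $\alpha$, with repetitions allowed. Suppose that at most $\cN$ ordered pairs from the list lie in a common box. Then for every $\kappa>0$,
\[
\sum_\alpha|S(\alpha)|\ll_{r,\kappa}H^{1+\kappa}P^{1-1/s}\cN^{1/(2s)}.
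\]
\end{lemma}

\begin{proof}
Let $\nu_B$ be the number of points in the box $B$, and let $S_B=\sup_B|S|$. The trigonometric polynomial $S^s$ has degree $O(H^l)$ in $\alpha_l$. On an interval $J$ we have $\sup_J|F|^2\ll|J|^{-1}\int_J|F|^2+|J|\int_J|F'|^2$. Apply this to $S^s$ in each variable, sum over the boxes, and use Parseval's identity and \eqref{vmvt}. This gives
\[
\sum_BS_B^{2s}\ll H^s\int|S|^{2s}\ll H^{2s+\kappa}.
\]
The lemma now follows from H\"older's inequality in the form
\[
\sum_B\nu_BS_B\le\Big(\sum_B\nu_B\Big)^{1-1/s}\Big(\sum_B\nu_B^2\Big)^{1/(2s)}\Big(\sum_BS_B^{2s}\Big)^{1/(2s)}.\qedhere
\]
\end{proof}

We come to the key estimate.

\begin{lemma}\label{lem:bilinear}
Let $Q$ be large and $\delta\ge Q^{1/3}$. Let $c\in\Z_p^\times$ and $1\le M\le N\le Q^2$. Then
\[
\sum_{|m|\le M}\max_{J,\beta}\Big|\sum_{n\in J}K(cmn)e(\beta n)\Big|\ll\big(MN+Q^{1/2}\big)Q^{-1/60+o(1)},
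\]
where the maximum is over intervals $J\subset[-N,N]$ and real numbers $\beta$.
\end{lemma}

\begin{proof}
After enlarging $N$, we may assume that $MN\ge Q^{1/2}$. Then $N\ge Q^{1/4}$. We fix the classes of $m$ and $n$ modulo $p$. By Lemma \ref{lem:stat}, we may assume that both are units and replace $K(cmn)$ by $\theta(f(mn)/Q)$. Here $c$ has been absorbed into $f$, so that \eqref{taylor} holds with $\sigma(x)^2=4bcx$. The binomial coefficients that we need are
\[
\binom{1/2}{3}=\frac1{16},\qquad\binom{1/2}{4}=-\frac5{128},\qquad\binom{1/2}{5}=\frac7{256}.
\]
None of them is divisible by $p^2$.

Let $r$ be $3$ or $5$. Let $D$ be the least power of $p$ with $D^{r+1}\ge Q$, and put $H=\lceil N/D\rceil$. For each $m$, replace $n$ by $n+Dt$ and average over $1\le t\le H$. We have
\[
f(mn+mDt)\equiv\sum_{l=0}^rf_l(mn)(mD)^lt^l\pmod Q.
\]
The condition $n+Dt\in J$ confines $t$ to an interval. We remove this condition by Fourier expansion, which costs a factor $\log Q$ and changes only the coefficient of $t$. Thus
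\begin{equation}\label{shifted}
\max_{J,\beta}\Big|\sum_{n\in J}\theta\Big(\frac{f(mn)}Q\Big)e(\beta n)\Big|\ll\frac{\log Q}H\sum_{n\ll N}|S(\alpha(m,n))|.
\end{equation}
Here $\alpha_1(m,n)$ is some real number, and for $2\le l\le r$ the coordinate $\alpha_l(m,n)$ is the $p$-adic fractional part of $f_l(mn)(mD)^l/Q$.

This coordinate is a multiple of $D^l/Q$. If $N^l\ge Q$, then $D^l/Q\ge H^{-l}$, which exceeds the side of a box. So whenever $\alpha(m,n)$ and $\alpha(m',n')$ lie in the same box,
\begin{equation}\label{exact}
f_l(mn)m^l\equiv f_l(m'n')m'^{\,l}\pmod{Q/D^l}\qquad\text{for all $2\le l\le r$ with $N^l\ge Q$}.
\end{equation}

\emph{Case 1: $M\ge Q^{1/6}$.} Take $r=5$, so that $s=15$. Then \eqref{exact} holds for $l=4$ and $l=5$, and both moduli divide $\delta$. Put $D_1=Q/(pD^5)$. Then $D_1\asymp Q^{1/6}$, and $D_1^2$ divides $Q/(pD^4)$. Insert \eqref{taylor} into \eqref{exact}, cancel the binomial coefficients, and square. We obtain
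\[
mn^{-7}\equiv m'n'^{-7}\pmod{D_1^2},\qquad mn^{-9}\equiv m'n'^{-9}\pmod{D_1}.
\]
Hence $n^2\equiv n'^2 \bmod D_1$. Since $n\equiv n' \bmod p$, it follows that $n\equiv n'$, and then $m\equiv m'$, modulo $D_1$. Write $m'=m+D_1x$ and $n'=n+D_1y$, with $x\ll M/D_1$ and $y\ll N/D_1$. The first congruence becomes
\[
nx\equiv7my\pmod{D_1}.
\]

The pair $(x,y)=(0,0)$ gives $O(MN)$ solutions. For any other pair, put $g=\gcd(x,y,D_1)$. Since $M,N\gg D_1$, there are $O(MNg/D_1)$ solutions $(m,n)$. The number of nonzero pairs $(x,y)$ that are divisible by a given power $g$ of $p$ is $O(MN/(gD_1)^2+N/(gD_1))$. Summing over $g$, we find that
\[
\cN\ll MN+\frac{(MN)^2}{D_1^3}\log Q\ll(MN)^2Q^{-1/2}\log Q.
\]
Now sum \eqref{shifted} over $m$ and apply Lemma \ref{lem:boxes} with $P\ll MN$. The result is $O(MNQ^{-1/60+o(1)})$.

\emph{Case 2: $M<Q^{1/6}$.} Now $N>Q^{1/3}$. Take $r=3$, so that $s=6$, and treat each $m$ separately. With $l=3$ and $m'=m$, the congruences \eqref{exact} and \eqref{taylor} give $n^5\equiv n'^5 \bmod Q/D^3$. This leaves $O(1)$ classes for $n'$ to a modulus of size $\asymp Q^{1/4}$. So $\cN\ll N^2Q^{-1/4}$, and Lemma \ref{lem:boxes} shows that \eqref{shifted} is $O(NQ^{-1/48+o(1)})$. Summing over $m$ completes the proof.
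\end{proof}

\begin{corollary}\label{cor:off}
If $d\ge q^{0.3}$, then \eqref{bbound} holds for all $0\le i\le I$ and all $a_1,a_2\le Z$ prime to $p$.
\end{corollary}

\begin{proof}
Put $X=Z^{i-1}$, so that $X\le Z^2q^{1/2}$. On the support of $G_h$, both $x$ and $x+hd$ lie in $[X,XZ^3]$. In particular $hd\le XZ^3$, and the sum is empty unless $X\ge1$. Regard $h$ as a real variable, and let $\widehat G_h(w)=\int G_h(x)e(-wx)\,dx$. Differentiating \eqref{bdef} gives $\partial_x^lG_h\ll_lX^{-1-l}$ and $\partial_hG_h\ll dX^{-2}$. Hence, for every $l\ge0$,
\begin{equation}\label{ghat}
\widehat G_h(w)\ll_lZ^3(1+X|w|)^{-l},\qquad\partial_w\widehat G_h(w)\ll XZ^6,\qquad\partial_h\widehat G_h(w)\ll Z^3d/X.
\end{equation}

Write $hd=h_0\delta$, where $p\nmid h_0$ and $\delta$ is a power of $p$. There are $O(\log q)$ values of $\delta$. Fix one of them, and put $Q=q/\delta$. From $d\le\delta\le Z^5q^{1/2}$ we get
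\[
Q\ge q^{2/5},\qquad\delta\ge Q^{1/3}.
\]
For $p\nmid x$, equation \eqref{postnikov} gives $\chi(x+hd)\overline\chi(x)=\theta(\phi(x/h_0)/Q)$, and this has period $Q$ in $x$. Put $a=[a_1,a_2]\le Z^2$. The divisibility conditions in \eqref{bdef} are either incompatible, or they confine $x$ to a single class $x_h$ modulo $a$. In the second case, Poisson summation modulo $aQ$ shows that the sum over $x$ equals
\begin{equation}\label{poisson}
\frac1{aQ^{1/2}}\sum_{\nu\in\Z}\widehat G_h\Big(\frac{\nu}{aQ}\Big)\,e\Big(\frac{\nu x_h\overline Q}{a}\Big)K\Big(\frac{h_0\nu}{a}\Big),
\end{equation}
where $Q\overline Q\equiv1 \bmod a$.

By \eqref{ghat} and the fact that $K(0)=0$, we may restrict to
\[
1\le h_0\le M_1:=XZ^3/\delta,\qquad1\le|\nu|\le M_2:=ZaQ/X
\]
with a negligible error. Note that $M_1M_2\le Z^6Q/\delta$ and $M_1,M_2\le Q^2$.

We take the longer of these two variables as the inner one. The exponential in \eqref{poisson}, multiplied by the indicator of the compatibility condition, has period $a$ in each variable. As a function of the inner variable, it is a combination of $a$ linear exponentials with coefficients bounded by $1$. By \eqref{ghat}, the factor $\widehat G_h$ has size and total variation $O(Z^7)$ in either variable. The condition $p\nmid h_0$ is already enforced by $K$.

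By partial summation and Lemma \ref{lem:bilinear}, the contribution of our value of $\delta$ is therefore
\[
\ll Z^7Q^{-1/2}\big(Z^6Q/\delta+Q^{1/2}\big)Q^{-1/60+o(1)}\ll Z^{13}q^{o(1)}\big(Q^{29/60}\delta^{-1}+Q^{-1/60}\big).
\]
Since $Q^{29/60}\delta^{-1}\le q^{29/60}d^{-89/60}$ and $Q^{-1/60}\le q^{-1/150}$, summing over $\delta$ gives \eqref{bbound}.
\end{proof}

For Theorem \ref{thm:exist} we need cancellation in the progressions that occur in \eqref{twisted}. It is supplied by a $p$-adic version of van der Corput's third derivative test.

\begin{lemma}\label{lem:prog}
For every integer $c$ prime to $p$,
\[
\sum_{\substack{n>d\\ n\equiv c\,(d)}}\frac{\chi(n)V(n)}{n^{1/2}}\ll Z\Big(\frac{q^{1/6}}{d}\Big)^{1/2}(\log q)^2.
\]
\end{lemma}

\begin{proof}
We claim that if $J$ is an interval of length at most $X$, where $X\ge d$, then
\begin{equation}\label{third}
\sum_{\substack{n\in J\\ n\equiv c\,(d)}}\chi(n)\ll\Big(\frac{X^{1/2}q^{1/6}}{d}+\frac{X}{q^{1/6}d^{1/2}}\Big)\log q.
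\end{equation}
The lemma follows from this by partial summation over dyadic ranges $d\le X\le Z^2q^{1/2}$. For $X\le q^{1/3}$ the trivial bound $O(X/d)$ gives \eqref{third}, so assume that $X>q^{1/3}$.

Let $D$ be the least power of $p$ with $D^3\ge pq$, and put $R=q/D^2$. Then $D\asymp R\asymp q^{1/3}$, and $d\mid R\mid D$ for large $k$. Split the sum into the $D/d$ classes $n\equiv n_0 \bmod D$, and call the resulting sums $\Sigma(n_0)$. By \eqref{postnikov},
\[
\chi(n_0+Dt)=\chi(n_0)\,\theta\Big(\frac{bDt}{n_0q}-\frac{bt^2}{2n_0^2R}\Big).
\]
Let $v$ be an integer congruent to $bn_0^{-2}$ modulo $R$, and let $H\asymp X/D$ bound the number of values of $t$. Weyl differencing gives
\[
|\Sigma(n_0)|^2\ll H+\sum_{1\le h\le H}\min\big(H,\operatorname{dist}(hv/R,\Z)^{-1}\big).
\]

As $n_0$ varies, $v$ runs $O(1)$ times over the residues modulo $R$ that lie in a fixed class modulo $d$. Put $g=\gcd(h,R/d)$. Then $hv/R$ runs $O(g)$ times over a set of $R/(gd)$ equally spaced points of $\R/\Z$. Hence
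\[
\sum_{n_0}|\Sigma(n_0)|^2\ll\frac{HR}d+\sum_{h\le H}\Big(\gcd(h,R/d)\,H+\frac Rd\log q\Big)\ll\Big(\frac{HR}d+H^2\Big)\log q.
\]
By the Cauchy--Schwarz inequality, $\sum|\Sigma(n_0)|\ll(H^{1/2}R/d+H(R/d)^{1/2})\log q$. This is \eqref{third}.
\end{proof}

\section{Choice of parameters}

If $d'$ divides $d$, then $\cO(\chi,d)$ is a disjoint union of orbits $\cO(\chi',d')$. In both theorems we may therefore assume that $\epsilon\le\frac1{200}$, and that $d$ is the least power of $p$ satisfying the hypothesis. We take $\eta=\epsilon/20$. Since $\frac{29}{89}+\frac1{200}<0.331$, the assumption \eqref{standing} holds for large $k$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $d\ge q^{29/89+\epsilon}$, and so $q^{29/60}d^{-89/60}\le q^{-\epsilon}$. Also $q^{-1/150}\le q^{-\epsilon}$ and $Z^{16}=q^{4\epsilon/5}$. Thus \eqref{constraint} holds, and Lemma \ref{lem:prop} gives the theorem with $c(\epsilon)=c_0(\epsilon/20)$.
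\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We evaluate \eqref{twisted} for $a=1$ and $a=2$. Since $d\ge q^{1/6+\epsilon}$, Lemma \ref{lem:prog} and its complex conjugate show that the terms with $n>d$ contribute $o(1)$. There are at most $2(p-1)$ other terms, so those with $n>d^{1/p}$ also contribute $o(1)$. For $n\le d^{1/p}$ we have $V(n)=1+o(1)$.

For large $k$, distinct positive integers up to $2d^{1/p}$ have distinct $(p-1)$-th powers modulo $d$. It follows that
\[
T(1)=1+\frac{\varepsilon(\chi)\overline\chi(n_0)}{n_0^{1/2}}+o(1).
\]
Here $n_0$ is the unique positive integer up to $d^{1/p}$ with $n_0^{p-1}\equiv b^{p-1} \bmod d$, and the middle term is omitted if there is no such integer.

If that term is omitted, or if $n_0\ge2$, then $|T(1)|\ge1-2^{-1/2}-o(1)$. If $n_0=1$, we use $a=2$ instead. The only remaining term of \eqref{twisted} is then the term $n=2$ of the second sum, so $T(2)=2^{-1/2}\varepsilon(\chi)+o(1)$. In either case $|T(a)|\ge\frac14$ for some $a$, and therefore $|L(\frac12,\chi')|\ge\frac14$ for some $\chi'\in\cO$.
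\end{proof}

We end with a remark on the limits of the argument. With $\cM$ replaced by $1$, the same proof gives $\|A\|^2\ll\log q$ for $d\asymp q^{29/89+\epsilon}$. This already contains the bound $L(\frac12,\chi)\ll q^{29/178+\epsilon}$, whose exponent is below Weyl's $\frac16$. In the same way, a second moment bound of this strength on all orbits of size $q^\epsilon$ would imply the Lindel\"of bound for these central values. Reaching such orbits by a second moment argument is thus at least as hard as proving that bound.

\end{document}
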